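\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand\HH{\mathscr{H}}
\newcommand\AH{\widehat{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\K{\mathscr{K}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\mL{\mathcal{L}}
\newcommand\mM{\mathcal{M}}
\newcommand\mN{\mathcal{N}}
\newcommand\CP{\mathscr{P}^{c}}
\newcommand\mm{\mathrm{m}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\id{id}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title[Relative cocenters and centralizers]{Relative cocenters and centralizers of the cyclotomic Hecke algebras of type $G(r,1,n)$}
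\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the cyclotomic Hecke algebra of type $G(r,1,n)$ over any commutative ring, with any cyclotomic parameters, as a bimodule over any standard parabolic subalgebra. We prove that the relative cocenter and the centralizer are free of the same rank as for the group algebra, and that they commute with base change. We then add a second commuting family $\mM_i$ to the Jucys--Murphy elements $\mL_i$ and show that the center always consists of the symmetric polynomials in the pairs $(\mL_i,\mM_i)$. Every parabolic centralizer has a parallel description. These results contain the theorem of Hu and Shi on the cocenter. They also contain the center conjecture, which Hu, Mathas, Shi and Webster proved geometrically when $\xi-1$ and the cyclotomic parameters are invertible, $\xi$ being the Hecke parameter.
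\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $r,n\geq1$ and let $W_n=(\Z/r\Z)\wr\Sym_n$ be the complex reflection group of type $G(r,1,n)$. We write $S=\{t,s_1,\dots,s_{n-1}\}$ for its standard generators and $\ell$ for the word length with respect to $S$. Fix a commutative ring $R$, a unit $\xi\in R^\times$ and elements $Q_1,\dots,Q_r\in R$. We set
$$z:=\xi-1,\qquad f(x):=\prod_{k=1}^r(x-Q_k),\qquad f[x,x']:=\frac{f(x)-f(x')}{x-x'}\in R[x,x'].$$

\begin{dfn}[\cite{AK}]
The cyclotomic Hecke algebra $\HH_{n,R}$ is the $R$-algebra with generators $T_0,\dots,T_{n-1}$ and relations
$$\begin{aligned}
&f(T_0)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\\
&(T_i-\xi)(T_i+1)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\geq1).
\end{aligned}$$
\end{dfn}

Put $T_t:=T_0$ and $T_{s_i}:=T_i$. A subset $J\subseteq S$ generates a parabolic subgroup $W_J$, and the $T_s$ with $s\in J$ generate a parabolic subalgebra $\HH_{J,R}$. For an algebra $A$ and an $A$-bimodule $B$, the \emph{relative cocenter} and the \emph{centralizer} are
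$$\Tr(A,B):=B/[A,B],\qquad Z(A,B):=\{b\in B\mid ab=ba,\ \forall\,a\in A\}.$$
When $B=A$ they are the cocenter $\Tr(A)$ and the center $Z(A)$.

Suppose that $R$ is a domain and that every $Q_k$ is invertible. Hu and Shi \cite{HS} proved that $\Tr(\HH_{n,R})$ has a basis given by minimal length elements in the conjugacy classes of $W_n$, and that $Z(\HH_{n,R})$ is free and stable under base change. This is the case $J=S$ of a problem which makes sense for every $J$. For finite Coxeter groups that problem is well understood, see \cite{GP,He} and the introduction of \cite{Fr}. Francis \cite{Fr} asked how much of the theory of parabolic centralizers survives for complex reflection groups, and found integral bases for $G_4$ and $G(4,1,2)$. Our first main result covers all $J$, all rings and all parameters.

\begin{thm}\label{main1}
Let $R$ be any commutative ring, $\xi\in R^\times$, $Q_1,\dots,Q_r\in R$ and $J\subseteq S$.

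1) The algebra $\HH_{n,R}$ is symmetric. The $R$-modules $\Tr(\HH_{J,R},\HH_{n,R})$ and $Z(\HH_{J,R},\HH_{n,R})$ are free and dual to each other. Their rank is the number of orbits of $W_J$ acting on $W_n$ by conjugation.

2) For any commutative $R$-algebra $R'$, the natural map
$$R'\otimes_RZ(\HH_{J,R},\HH_{n,R})\longrightarrow Z(\HH_{J,R'},\HH_{n,R'})$$
is bijective.

3) In each conjugacy class $C$ of $W_n$ pick an element $w_C$ of minimal length, and define $T_{w_C}$ by any reduced word for it. The images of the $T_{w_C}$ form a basis of $\Tr(\HH_{n,R})$.
\end{thm}

Part 3) is a quick consequence of the spanning theorem of \cite{HS}. Its analogue for proper subsets $J$ is false, see Example \ref{counter}.

We next ask which elements lie in these centralizers. Let $\mL_1:=T_0$ and $\mL_{i+1}:=\xi^{-1}T_i\mL_iT_i$ be the Jucys--Murphy elements. The center conjecture \cite{Mc} says that $Z(\HH_{n,R})$ is the set of symmetric polynomials in the $\mL_i$ when $\xi-1,Q_1,\dots,Q_r$ are invertible. The case $r=1$ is due to Francis and Graham \cite{FG}, and the degenerate analogue to Brundan \cite{Br}. Recently Hu, Mathas, Shi and Webster \cite[Theorems B, C]{HMSW} proved the conjecture over domains, using \cite{HS} and Kirwan surjectivity for quiver varieties.

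The conclusion fails without the invertibility assumptions. For example, $f[\mL_1,\mL_2]T_1^{-1}$ is central in $\HH_{2,R}$, but it is not a polynomial in $\mL_1,\mL_2$ when $\xi=1$ or $f=x^r$. To repair this we introduce the elements
\begin{equation}\label{defM}
\mM_1:=0,\qquad \mM_{i+1}:=\xi T_i^{-1}\mM_iT_i^{-1}+f[\mL_i,\mL_{i+1}]T_i^{-1}.
\end{equation}
All the $\mL_i$ and $\mM_j$ commute, and $f(\mL_i)=z\mL_i\mM_i$. For $\xi=1$ and $f=x^r$, elements of this kind occur in \cite[\S2]{Br}.

In \S\ref{affine} we define an integral form $\AH_{d,R}$ of the affine Hecke algebra of $GL_d$, with generators $T_i,X_i,Y_i$. It is the usual affine Hecke algebra when $zf(0)$ is invertible. For each $m\geq0$ it has a homomorphism
$$\varphi_m:\AH_{d,R}\to\HH_{m+d,R},\qquad T_i\mapsto T_{m+i},\quad X_i\mapsto\mL_{m+i},\quad Y_i\mapsto\mM_{m+i}.$$
We say that $J$ has \emph{type} $(m,\mu)$ if $J$ consists of the standard generators of $W_m\times\Sym_\mu$, where $\mu$ is a composition of $d=n-m$. Here $m=0$ exactly when $t\notin J$. Let $H_{\mu,R}\subseteq\AH_{d,R}$ be the Iwahori--Hecke algebra of $\Sym_\mu$. We can now state our second main result.

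\begin{thm}\label{main2}
Let $R$ be any commutative ring, $\xi\in R^\times$ and $Q_1,\dots,Q_r\in R$.

1) The center $Z(\HH_{n,R})$ is the set of polynomials in $\mL_1,\mM_1,\dots,\mL_n,\mM_n$ which are symmetric in the $n$ pairs $(\mL_i,\mM_i)$.

2) If $J\subseteq S$ has type $(m,\mu)$ and $d=n-m$, then
$$Z(\HH_{J,R},\HH_{n,R})=Z(\HH_{m,R})\cdot\varphi_m\bigl(Z(H_{\mu,R},\AH_{d,R})\bigr).$$
\end{thm}

In particular we obtain an algebraic proof of the center conjecture (Corollary \ref{conj}), which uses neither \cite{HMSW} nor \cite{FG}. The case $\mu=(1^d)$ of Part 2) is an analogue of Olshanski's theorem for symmetric groups. Mackaay and Savage \cite{MaS} proved such a theorem for degenerate cyclotomic Hecke algebras in characteristic zero.

We briefly describe the proofs. Theorem \ref{main1} is reduced to \cite{HS} by a direct sum decomposition of $\HH_{n,R}$ of Mackey type; for a general Mackey formula see \cite{KMW}. For Theorem \ref{main2}, Nakayama's lemma reduces everything to the case $f=x^r$, where the algebra is graded. So it is essential to allow non-invertible $Q_k$, even if one only wants the center conjecture. In a fixed degree we prove the theorem for large $m$ by counting dimensions, in the spirit of \cite{FH}. We then descend from $m+1$ to $m$ by means of a map which inserts a new \emph{first} strand. This map exists when $f=x^r$, and it sends the basis of Hu and Shi into their basis for the next rank, up to units.

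The paper is arranged as follows. Section 2 introduces $\AH_{d,R}$ and the symmetrizing form. Section 3 proves Theorem \ref{main1}. Section 4 treats the case $f=x^r$ over a field, and Section 5 deduces Theorem \ref{main2} and the center conjecture.

\section{Preliminary}

Let $\cA:=\Z[\xi^{\pm1},Q_1,\dots,Q_r]$ be the generic ground ring and $\K$ its fraction field. Every $R$ as above is an $\cA$-algebra, and $\HH_{n,R}=R\otimes_\cA\HH_{n,\cA}$. We omit the ground ring from the notation when it is clear. In Sections 2 and 3 it is $\cA$ unless stated otherwise.

We call $c\in\Z^n$ \emph{restricted} if $0\leq c_i<r$ for all $i$. By \cite{AK}, the elements $\mL^cT_w$, with $c$ restricted and $w\in\Sym_n$, form a basis of $\HH_n$. Moreover $\HH_{n,\K}$ is split semisimple, with as many simple modules as $W_n$ has conjugacy classes. For $m\leq n$, the algebra $\HH_n$ is free on either side over its subalgebra $\HH_m$. Here $\HH_0$ is the ground ring.

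The rules $\deg Q_k=\deg T_0=1$ and $\deg\xi=\deg T_i=0$ for $i\geq1$ define gradings on $\cA$ and $\HH_n$. We write $V^k$ for the component of degree $k$ of a graded module $V$, and $V^+:=\bigoplus_{k>0}V^k$.

\subsection{An integral form of the affine Hecke algebra}\label{affine}
The affine Hecke algebra over $\K$ has the basis $\{X^cT_w\mid c\in\Z^n,w\in\Sym_n\}$. For Laurent polynomials $g$ in $X_1,\dots,X_n$ we have
\begin{equation}\label{bern}
T_ig=(s_ig)T_i+zX_{i+1}\frac{g-s_ig}{X_{i+1}-X_i}.
\end{equation}
Thus symmetric Laurent polynomials are central. Since $T_i-z=\xi T_i^{-1}$, we get for $a>b$
\begin{equation}\label{mono}
T_iX_i^aX_{i+1}^b=\xi X_i^bX_{i+1}^aT_i^{-1}-z\sum_{0<j<a-b}X_i^{a-j}X_{i+1}^{b+j}.
\end{equation}
It also follows from \eqref{bern} that, for restricted $c$,
\begin{equation}\label{tri}
T_wX^c\in X^{wc}T_w+\sum_{c'\text{ restricted},\ \ell(v)<\ell(w)}\cA X^{c'}T_v.
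\end{equation}
Let $H_n$ be the $\cA$-span of the $T_w$, and let $U_n$ be the $\cA$-span of the $X^cT_w$ with $c$ restricted. By \eqref{tri}, $U_n$ is an $H_n$-bimodule.

\begin{dfn}
Put $y:=f(x)/(zx)$ and $\cO:=\cA[x,y]\subseteq\K[x^{\pm1}]$. For $\theta\in\cO$ we write $\theta_i:=\theta(X_i)$, and we set $Y_i:=y_i$. Let $\AH_n$ be the $\cA$-subalgebra generated by all $T_i,X_i,Y_i$, and let $\AH_{n,R}:=R\otimes_\cA\AH_n$.
\end{dfn}

These algebras are graded, with $\deg x=1$ and $\deg y=r-1$. The ring $\cO$ contains
\begin{equation}\label{nu}
\nu:=-\frac{f(0)}{x}=\frac{f(x)-f(0)}{x}-zy.
\end{equation}
Hence $\AH_{n,R}$ is the usual affine Hecke algebra if $zf(0)\in R^\times$.

Suppose that $r\geq2$. The relation $f(x)-zxy=0$ is then monic of degree $r$ in $x$, and $[\K(x):\K(y)]=r$. So the monomials $x^ay^b$ with $0\leq a<r$ and $b\geq0$ form an $\cA$-basis of $\cO$.

For any $r$ and $\theta\in\cO$, define $\nabla\theta:=zX_1(\theta_2-\theta_1)/(X_2-X_1)$. Then
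\begin{equation}\label{nabla}
\nabla x=zX_1,\quad \nabla y=f[X_1,X_2]-zY_2,\quad \nabla(\theta\theta')=(\nabla\theta)\theta'_1+\theta_2\nabla\theta'.
\end{equation}
So $\nabla\theta$ is a polynomial in $X_1,Y_1,X_2,Y_2$ over $\cA$. Write $(\nabla\theta)_{i,i+1}$ for the same polynomial in the positions $i,i+1$. Formula \eqref{bern} gives
\begin{equation}\label{cross}
\theta_{i+1}T_i^{-1}-T_i^{-1}\theta_i=\xi^{-1}(\nabla\theta)_{i,i+1}=T_i^{-1}\theta_{i+1}-\theta_iT_i^{-1}.
\end{equation}
Therefore $\AH_n=\bigoplus_w\cA[X_1,Y_1,\dots,X_n,Y_n]T_w$. For $r\geq2$ this is the free module $\cO^{\otimes n}\otimes H_n$.

Over $\K$, there is a homomorphism $\varphi_m$ with $T_i\mapsto T_{m+i}$ and $X_i\mapsto\mL_{m+i}$, and its image commutes with $\HH_m$. The case $\theta=y$ of \eqref{cross} reads $Y_{i+1}T_i=\xi T_i^{-1}Y_i+f[X_i,X_{i+1}]$. Comparing with \eqref{defM}, we find that $\mM_i=f(\mL_i)/(z\mL_i)$. So $\varphi_m$ restricts to the map $\AH_d\to\HH_{m+d}$ of the introduction. It also follows that the $\mL_i,\mM_j$ commute and that symmetric polynomials in the pairs $(\mL_i,\mM_i)$ are central, over every $R$.

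We also write $\theta_i$ for the element $\varphi_0(\theta_i)$ of $\HH_n$, and we set $\mN_i:=\varphi_0(\nu_i)$.

\subsection{A symmetrizing form}
The next two lemmas are versions of the Mackey theorem and the bubble slide relations used in \cite{BSW}. We include proofs because we need them for all parameters.

\begin{lem}\label{onestep}
Let $1\leq m<n$ and $\epsilon=\pm1$. As an $(\HH_{n-1},\HH_m)$-bimodule,
$$\HH_n=\Bigl(\bigoplus_{j=m+1}^n\bigoplus_{a=0}^{r-1}\HH_{n-1}\mL_n^aT_{n-1}\cdots T_j\Bigr)\oplus\HH_{n-1}T_{n-1}^\epsilon\cdots T_m^\epsilon\HH_m.$$
Each summand in the bracket is naturally isomorphic to $\HH_{n-1}$, and the last summand to $\HH_{n-1}\otimes_{\HH_{m-1}}\HH_m$.
\end{lem}

\begin{proof}
The elements $\mL_n^aT_{n-1}\cdots T_j$, for $0\leq a<r$ and $1\leq j\leq n$, form a left $\HH_{n-1}$-basis of $\HH_n$. Those with $j>m$ commute with $\HH_m$. Let $j\leq m$. By \eqref{tri}, the element $T_{n-1}^\epsilon\cdots T_m^\epsilon\cdot\mL_m^aT_{m-1}\cdots T_j$ is a unit multiple of $\mL_n^aT_{n-1}\cdots T_j$ plus an $\HH_{n-1}$-combination of basis elements with larger $j$. So these elements can replace the basis elements with $j\leq m$. Finally, the $\mL_m^aT_{m-1}\cdots T_j$ form a left $\HH_{m-1}$-basis of $\HH_m$, and $T_{n-1}^\epsilon\cdots T_m^\epsilon$ commutes with $\HH_{m-1}$.
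\end{proof}

Taking $m=n-1$ and $\epsilon=-1$, we can define an $\HH_{n-1}$-bimodule map $E_n:\HH_n\to\HH_{n-1}$ of degree $1-r$ by
$$E_n(\mL_n^a)=\delta_{a,r-1}\quad(0\leq a<r),\qquad E_n(T_{n-1}^{-1})=0.$$
For $n=1$ the second condition is omitted. We put $\tau_n:=E_1E_2\cdots E_n$ and
$$\zeta(v):=\frac{(1-v)^2}{(1-\xi v)(1-\xi^{-1}v)}=\zeta(v^{-1}),\qquad Q_k':=-\frac{f(0)}{Q_k}\in\cA.$$

\begin{lem}\label{expect}
1) $E_{n+1}(\mL_{n+1}^aT_n^{-1})=0$ for $0\leq a<r$.

2) $E_{n+1}(T_nhT_n^{-1})=E_n(h)$ for $h\in\HH_n$.

3) As power series in $v$,
$$\sum_{j\geq0}E_n(\mL_n^j)v^j=v^{r-1}\frac{\prod_{i<n}\zeta(v\mL_i)}{\prod_k(1-Q_kv)},\qquad
\sum_{j\geq0}E_n(\mN_n^{j+1})v^j=\frac{\prod_{i<n}\zeta(v\mN_i)}{\prod_k(1-Q'_kv)}.$$

4) $E_n(\mM_n)=0$.
\end{lem}

\begin{proof}
Part 1) follows from \eqref{cross}, because $\nabla(x^a)$ has degree at most $r-2$ in $X_2$.

Both sides of 2) are $\HH_{n-1}$-bimodule maps, so we may take $h=T_{n-1}^{-1}$ or $h=\mL_n^a$ with $a<r$. In the first case we use $T_nT_{n-1}^{-1}T_n^{-1}=T_{n-1}^{-1}T_n^{-1}T_{n-1}$. In the second we use 1) and
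$$T_n\mL_n^aT_n^{-1}=\mL_{n+1}^a-z\sum_{j=1}^a\mL_n^{a-j}\mL_{n+1}^jT_n^{-1}.$$

For 3) we work over $\K(u)$ and set $G_i:=(u-\mL_i)^{-1}$. As $G_nG_{n+1}$ commutes with $T_n$, formulas \eqref{bern} and \eqref{cross} apply to these elements. They give
$$\begin{aligned}
T_nG_nT_n^{-1}&=G_{n+1}-zG_n(uG_{n+1}-1)T_n^{-1},\\
G_{n+1}T_n^{-1}&=T_n^{-1}G_n+\xi^{-1}z\mL_nG_nG_{n+1}.
\end{aligned}$$
Applying $E_{n+1}$ and using 2), we obtain
$$E_n(G_n)=(1-\xi^{-1}z^2u\mL_nG_n^2)E_{n+1}(G_{n+1})=\zeta(\mL_n/u)^{-1}E_{n+1}(G_{n+1}).$$
Since $f(u)G_1=f[u,\mL_1]$, we have $E_1(G_1)=f(u)^{-1}$. Hence $E_n(G_n)=f(u)^{-1}\prod_{i<n}\zeta(\mL_i/u)$. The substitutions $u=v^{-1}$ and $u=-f(0)v$ give the two series.

By 3), $E_n(\mN_n)=1$. So \eqref{nu} gives $zE_n(\mM_n)=0$. As $\HH_{n-1}$ is free over $\cA$, this proves 4).
\end{proof}

Malle and Mathas \cite{MM} proved that over $\cA[f(0)^{-1}]$ the coefficient of $1$ in the basis $\{\mL^cT_w\}$ is a symmetrizing form. We denote it by $\tau^{\rm MM}$. For Frobenius forms on a wider class of algebras, see \cite{MSt}.

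\begin{prop}\label{symm}
For every $R$, the map $\tau_n$ is a symmetrizing form on $\HH_{n,R}$. It identifies $Z(\HH_{J,R},\HH_{n,R})$ with $\Hom_R(\Tr(\HH_{J,R},\HH_{n,R}),R)$.
\end{prop}

\begin{proof}
We have $\mN_n\mL_n=-f(0)$, $\mN_nT_{n-1}=\xi T_{n-1}^{-1}\mN_{n-1}$ and $T_{n-1}=\xi T_{n-1}^{-1}+z$. So Lemma \ref{expect} gives $E_n(\mN_n\mL_n^a)=\delta_{a,0}$ and $E_n(\mN_n\mL_n^aT_{n-1})=0$ for $0\leq a<r$. By induction on $n$,
$$\tau^{\rm MM}(h)=\tau_n(\mN_1\cdots\mN_nh),\qquad\forall\,h\in\HH_n.$$
The element $\mN_1\cdots\mN_n$ is central, and it is invertible over $\cA[f(0)^{-1}]$. Hence $\tau_n$ is a trace, and its Gram determinant on the basis $\{\mL^cT_w\}$ is a unit of $\cA[f(0)^{-1}]$.

Now $\tau_n$ has degree $-n(r-1)$, while the basis elements have average degree $n(r-1)/2$. So the determinant is an element of $\cA$ of degree zero. It therefore lies in $\Z[\xi^{\pm1}]$ and is a unit there. The last assertion follows from $\tau_n(c[g,h])=\tau_n([c,g]h)$.
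\end{proof}

\subsection{The spanning theorem of Hu and Shi}
Let $\CP_n$ be the set of multisets $\beta$ of pairs $(\lambda_i,\epsilon_i)$ with $\lambda_i\geq1$, $0\leq\epsilon_i<r$ and $\sum_i\lambda_i=n$. We list the pairs as follows. Those with $\epsilon_i\neq0$ come first, by increasing $\lambda_i$, and for equal $\lambda_i$ by decreasing $\epsilon_i$. Those with $\epsilon_i=0$ follow, by decreasing $\lambda_i$. With $p_i:=\lambda_1+\dots+\lambda_{i-1}$, set
$$T_\beta:=\prod_iT'_{p_i,\epsilon_i}T_{p_i+1}\cdots T_{p_{i+1}-1},\qquad
T'_{p,\epsilon}:=\begin{cases}T_p\cdots T_1T_0^\epsilon T_1\cdots T_p,&\text{if }\epsilon\neq0;\\1,&\text{if }\epsilon=0.\end{cases}$$

\begin{lem}[{\cite[\S3.2 and Theorem 4.3]{HS}}]\label{HS}
For any commutative ring $R$ and any choices as in Theorem \ref{main1}(3), the elements $T_{w_C}$ span $\Tr(\HH_{n,R})$. The family $\{T_\beta\mid\beta\in\CP_n\}$ is one such choice.
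\end{lem}

\begin{cor}\label{basis}
Each of these families is a basis of $\Tr(\HH_{n,R})$.
\end{cor}

\begin{proof}
Each family spans over $\cA$ and has $\dim\Tr(\HH_{n,\K})$ members, so it is a basis over $\cA$. Cocenters commute with base change.
\end{proof}

\section{Relative cocenters of cyclotomic Hecke algebras}

In this section we express every relative cocenter through ordinary cocenters and certain bimodules in type $A$. This will prove Theorem \ref{main1}.

\subsection{Bimodules in type $A$}
For an $H_k$-bimodule $B$ and an $H_{d-k}$-bimodule $B'$, we set
$$B\circ B':=H_d\otimes_{H_k\otimes H_{d-k}}(B\otimes B')\otimes_{H_k\otimes H_{d-k}}H_d.$$
We call an $H_d$-bimodule \emph{good} if it has a finite filtration whose quotients have the form $H_d\otimes_{H_\kappa}H_d$, for compositions $\kappa$ of $d$. Good bimodules are free over $\cA$. As induction is exact and transitive, $B\circ B'$ is good whenever $B$ and $B'$ are.

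\begin{lem}\label{Ugood}
The bimodule $U_d$ is good.
\end{lem}

\begin{proof}
Order the $\Sym_d$-orbits of restricted vectors $c$ so that $\sum_ic_i^2$ weakly increases. By \eqref{bern}, this defines a filtration of $U_d$ by sub-bimodules. Let $c$ be weakly decreasing, with stabilizer $\Sym_\kappa$. Then $h\otimes h'\mapsto hX^ch'$ maps $H_d\otimes_{H_\kappa}H_d$ to the subquotient attached to the orbit of $c$. This map is onto by \eqref{mono}. Both sides are free of the same rank, so it is bijective.
\end{proof}

The following argument is the usual induction for partial conjugation in Coxeter groups, cf.\ \cite{He}.

\begin{lem}\label{typeA}
If $B$ is a good $H_d$-bimodule, then $\Tr(H_\mu,B)$ is free for every composition $\mu$ of $d$.
\end{lem}

\begin{proof}
The functor $\Tr(H_\mu,-)$ is right exact. It is exact over $\K$, where $H_\mu$ is split semisimple. So the assertion passes to extensions, and we may assume that $B=H_d\otimes_{H_\kappa}H_d$.

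In this proof all algebras are tensor products of algebras $H_j$, and all embeddings are onto standard parabolic subalgebras, by a shift of indices on each factor. Call an $(A,A')$-bimodule \emph{elementary} if it has the form $A\otimes_{A''}A'$. If $A_1,A_2\subseteq A$, then the double coset decomposition \cite[\S\S2.1, 9.1]{GP} expresses $A$ as a direct sum of elementary $(A_1,A_2)$-bimodules. Apply this to $A$, to $A'$ and then to $A''$. It shows that any restriction of an elementary bimodule is a direct sum of elementary bimodules.

It thus suffices to prove that $\Tr(A,A\otimes_{A''}A)$ is free. We use induction on the number of generators $T_i$ of $A$. The map $g\otimes g'\mapsto g'g$ identifies this module with $\Tr(A'',A)$, where $A''$ acts on the two sides of $A$ through the two given embeddings. If $A''$ has fewer generators than $A$, we decompose $A$ into elementary $A''$-bimodules and apply induction. Otherwise $\Tr(A'',A)$ is the cocenter of $A$ twisted by a permutation of its factors. Multiplying the factors along each cycle identifies it with a tensor product of cocenters $\Tr(H_j)$. These are free by the case $r=1$ of Corollary \ref{basis}.
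\end{proof}

\subsection{A Mackey decomposition}
Let $n=m+d$, and let $H_d$ act on both sides of $\HH_n$ through $\varphi_m$. For $0\leq k\leq\min(m,d)$, let $w_{m,k}\in\Sym_n$ exchange the intervals $[m-k+1,m]$ and $[m+1,m+k]$, preserving the order in each. The element $T_{w_{m,k}}$ commutes with $\HH_{m-k}$. For $b\in H_k$ it satisfies
$$\varphi_m(b)T_{w_{m,k}}=T_{w_{m,k}}\varphi_{m-k}(b),\qquad T_{w_{m,k}}\varphi_m(b)=\varphi_{m-k}(b)T_{w_{m,k}}.$$
We give the $\HH_m$-bimodule $B_k:=\HH_m\otimes_{\HH_{m-k}}\HH_m$ the commuting $H_k$-bimodule structure $b(g\otimes g')b':=g\varphi_{m-k}(b')\otimes\varphi_{m-k}(b)g'$.

\begin{prop}\label{mackey}
There is an isomorphism of $\HH_m\otimes H_d$-bimodules
$$\begin{aligned}
\bigoplus_{k=0}^{\min(m,d)}B_k\circ U_{d-k}&\longrightarrow\HH_n,\\
h\otimes(g\otimes g')\otimes p\otimes h'&\longmapsto\varphi_m(h)\,g\,T_{w_{m,k}}\,g'\,\varphi_{m+k}(p)\,\varphi_m(h').
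\end{aligned}$$
\end{prop}

\begin{proof}
The relations above show that the map is well defined. Its source is free of rank
$$\sum_k\binom dk^2\cdot r^mm!\cdot\frac{r^km!}{(m-k)!}\cdot r^{d-k}(d-k)!=r^nm!\,d!\sum_k\binom mk\binom dk=r^nn!.$$
So it is enough to show that every basis element $\mL^cT_w$ lies in the image. We use induction on $\ell(w)$.

The image is a left $\HH_m$-module, so we may assume that $c_i=0$ for $i\leq m$. Write $w=vw_{m,k}v'$, where $v,v'\in\Sym_m\times\Sym_d$ and the lengths add. The vector $c':=(vw_{m,k})^{-1}c$ is supported on $[m-k+1,m]\cup[m+k+1,n]$. Hence $T_vT_{w_{m,k}}\mL^{c'}T_{v'}$ lies in the image. By \eqref{tri}, it equals $\mL^cT_w$ plus a combination of basis elements with shorter permutations.
\end{proof}

Consider the $H_d$-bimodule $D_{m,d}:=\Tr(\HH_m,\HH_{m+d})$. The map $g\otimes g'\mapsto g'g$ is an isomorphism of $H_k$-bimodules $\Tr(\HH_m,B_k)\cong D_{m-k,k}$. So Proposition \ref{mackey} yields an isomorphism
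\begin{equation}\label{rec}
\begin{aligned}
\bigoplus_{k=0}^{\min(m,d)}D_{m-k,k}\circ U_{d-k}&\overset{\sim}{\longrightarrow}D_{m,d},\\
h\otimes g\otimes p\otimes h'&\longmapsto\varphi_m(h)\,g\,T_{w_{m,k}}\varphi_{m+k}(p)\varphi_m(h').
\end{aligned}
\end{equation}
For partitions $\lambda$ with $\lambda_1\leq d$, define $U_{d,\emptyset}:=U_d$ and $U_{d,\lambda}:=U_{\lambda_1,(\lambda_2,\lambda_3,\dots)}\circ U_{d-\lambda_1}$. These $H_d$-bimodules are good by Lemma \ref{Ugood}, and they do not depend on $m$.

\begin{cor}\label{decomp}
If $J$ has type $(m,\mu)$, then over any ground ring
$$\Tr(\HH_J,\HH_n)\cong\bigoplus_{\lambda_1\leq d,\ |\lambda|\leq m}\Tr(\HH_{m-|\lambda|})\otimes\Tr(H_\mu,U_{d,\lambda}).$$
\end{cor}

\begin{proof}
The summand $k=0$ in \eqref{rec} is $\Tr(\HH_m)\otimes U_d$. Apply \eqref{rec} repeatedly to the other summands, and note that $\Tr(\HH_J,\HH_n)=\Tr(H_\mu,D_{m,d})$.
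\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main1}:}
By Corollaries \ref{basis} and \ref{decomp} and Lemma \ref{typeA}, $\Tr(\HH_J,\HH_n)$ is free over $\cA$. Relative cocenters commute with base change, so it is free of the same rank over every $R$. Specializing $\HH_n$ to $\C[W_n]$ shows that the rank is the number of $W_J$-orbits. Now Proposition \ref{symm} gives Parts 1) and 2), since the dual of a free module of finite rank commutes with base change. Part 3) is Corollary \ref{basis}.\qed

\medskip
For a proper subset $J$, representatives of minimal length in the $W_J$-orbits need not give a basis.

\begin{ex}\label{counter}
Take $R=\C$, $n=3$, $f=x^4$ and $J=\{s_1,s_2\}$. Let $\xi$ be a primitive sixth root of unity, so that $z^2=-\xi$. Put $A_{a,b}:=T_0^aT_1T_0^b$. For $a,b\geq1$, formula \eqref{bern} gives the well-known identity
$$T_1A_{a,b}-A_{b,a}T_1=z\sum_{i=1}^b(A_{a+b-i,i}-A_{i,a+b-i}).$$
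As $T_0^4=0$, we get $A_{b,a}=T_1^{-1}A_{a,b}T_1$ for $3\geq a>b\geq1$. For a permutation $abc$ of $123$, let $P_{abc}:=T_0^aT_1T_0^bT_2T_1T_0^c$, and put $P:=P_{321}$. Then
$$P_{bac}=T_1^{-1}P_{abc}T_2\quad(a>b),\qquad P_{acb}=T_2^{-1}P_{abc}T_1\quad(b>c).$$
Modulo $[\HH_J,\HH_3]$ we therefore have
$$T_2P_{231}-zP_{132}\equiv(T_2^2T_1^{-1}-zT_2^{-1}T_1)P=T_2P-zP.$$

Let $p_{abc},p\in W_3$ be the corresponding group elements. By the normal form of \cite[Lemma 1.5]{BM}, the double coset $\Sym_3p\Sym_3$ consists of the $36$ elements $p_{abc}v$ with $v\in\Sym_3$, and $\ell(p_{abc}v)=9+\ell(v)$. So the six elements $vp$ represent its $W_J$-orbits. The relations above, read in $W_3$, show that each $p_{abc}$ lies in an orbit with $v$ even.

The four words $T_2P_{231},P_{132},T_2P,P$ belong to the orbits with $v=s_1,s_2s_1,s_2,1$, and have lengths $10,9,10,9$. They are thus reduced words for elements of minimal length in four different orbits, and their images are linearly dependent.
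\end{ex}

\section{Centralizers when the cyclotomic parameters vanish}

In this section we treat the graded case. We assume that $r\geq2$, that the ground ring is a field $K$, and that $f=x^r$. Then $\cO$, $\AH_d$ and $\HH_n$ are graded $K$-algebras, and $\cO^0=K$. We write
$$Z_m:=Z(\HH_m),\qquad C_{m,d}:=Z(\HH_m,\HH_{m+d}).$$
If $J$ has type $(m,\mu)$, we write $Z_{m,\mu}$ and $\Tr_{m,\mu}$ for $Z(\HH_J,\HH_{m+d})$ and $\Tr(\HH_J,\HH_{m+d})$.

\subsection{Symmetric polynomials and a dimension count}
Let $\pi$ be a finite multiset of basis monomials $x^ay^b\neq1$ of $\cO$, where $0\leq a<r$. Let $\mm_\pi^{(m)}\in\AH_m$ be the sum of the distinct monomials obtained by putting the members of $\pi$ in different positions among $1,\dots,m$. It is zero if $\pi$ has more than $m$ members. We have
\begin{equation}\label{branch}
\mm_\pi^{(m+1)}=\mm_\pi^{(m)}+\sum_\theta\mm_{\pi\setminus\theta}^{(m)}\,\theta_{m+1},
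\end{equation}
where $\theta$ runs over the distinct members of $\pi$.

Let $\Lambda$ be the free graded module on symbols $\mm_\pi$, where $\deg\mm_\pi$ is the sum of the degrees of the members of $\pi$. We define a graded map of $H_d$-bimodules
$$\ev_m:\Lambda\otimes\AH_d\to C_{m,d},\qquad\mm_\pi\otimes p\mapsto\varphi_0(\mm_\pi^{(m)})\varphi_m(p).$$
For $d=0$ we denote its image by $\Lambda_m\subseteq Z_m$. These definitions also make sense over $\cA$.

\begin{lem}\label{exact}
Let $m,d\geq1$ and $n=m+d$. Define $\partial(h):=E_n(hT_m^{-1}\cdots T_{n-1}^{-1})$ for $h\in\HH_n$. Then $\partial$ is left $\HH_{n-1}$-linear of degree $1-r$, and $\partial(hT_i)=\partial(h)T_{i-1}$ for $m<i<n$. There is an exact sequence
$$0\to\bigoplus_{j=m+1}^n\bigoplus_{a=0}^{r-1}C_{m,d-1}\mL_n^aT_{n-1}\cdots T_j\to C_{m,d}\overset{\partial}{\to}C_{m-1,d}\to0.$$
\end{lem}

\begin{proof}
The first assertions follow from the definition of $E_n$ and the braid relations. Apply $Z(\HH_m,-)$ to Lemma \ref{onestep} with $\epsilon=1$. The bracket contributes the left term of the sequence, which $\partial$ kills by Lemma \ref{expect}(1).

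Let $B$ be the last summand. By Lemma \ref{expect}(2),
$$\partial(gT_{n-1}\cdots T_mg')=gE_m(g'),\qquad g\in\HH_{n-1},\ g'\in\HH_m.$$
Since $\tau_{m-1}$ and $\tau_m=\tau_{m-1}E_m$ are non-degenerate, $g'\mapsto E_m(g'\,\cdot)$ identifies $\HH_m$ with the dual of the free right $\HH_{m-1}$-module $\HH_m$. Hence $h\mapsto\partial(h\,\cdot)$ identifies $B$ with the space of right $\HH_{m-1}$-linear maps $\phi:\HH_m\to\HH_{n-1}$. An element of $B$ commutes with $\HH_m$ if and only if $\phi(g')=g'\phi(1)$ for all $g'\in\HH_m$. Such maps correspond bijectively to the elements $\phi(1)\in C_{m-1,d}$.
\end{proof}

\begin{cor}\label{count}
We have $Z_m^0=K$ for all $m$. If $m>2k$, then $\dim C_{m,d}^k=\dim(\Lambda\otimes\AH_d)^k$ for all $d\geq0$.
\end{cor}

\begin{proof}
By Proposition \ref{symm}, $Z_m^k$ is dual to $\Tr(\HH_m)^{m(r-1)-k}$. The basis element $T_\beta$ has degree $\sum_i\epsilon_i$. Replace each pair $(\lambda_i,\epsilon_i)$ of $\beta$ by the monomial $x^{r-1-\epsilon_i}y^{\lambda_i-1}$, and discard the monomials equal to $1$. This shows that $\dim Z_m^k$ is the number of multisets $\pi=\{x^{a_i}y^{b_i}\}$ of degree $k$ with $\sum_i(b_i+1)\leq m$. The inequality is automatic if $m\geq2k$. This proves the first assertion and the case $d=0$.

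For $m,d\geq1$, Lemma \ref{exact} gives
$$\dim C_{m,d}^k=d\sum_{a=0}^{r-1}\dim C_{m,d-1}^{k-a}+\dim C_{m-1,d}^{k-r+1}.$$
The spaces $\Lambda\otimes\cO^{\otimes d}\otimes H_d$ satisfy the same recursion, because $\cO=\bigoplus_{a<r}Kx^a\oplus y\cO$ and $y$ is not a zero divisor. The corollary follows by induction on $k+d$.
\end{proof}

\subsection{Inserting a first strand}
We have $\mM_1=0$ and $\mN_1=\mL_1^{r-1}$. So $\mN_1\theta_1=0$ for every $\theta\in\cO^+$. Also, $\mN_1$ commutes with the image of $\varphi_1$.

\begin{lem}\label{stable}
For every $p\in\AH_n$ we have $\tau_{n+1}(\mN_1\varphi_1(p))=\tau_n(\varphi_0(p))$.
\end{lem}

\begin{proof}
It is enough to prove this over $\Z[\xi^{\pm1}]$, still with $f=x^r$, and we may then invert $z$. Since $\nu=x^{r-1}-zy$ and $x\nu=0$, the ring $\cO$ is now spanned by the powers of $x$ and of $\nu$.

In Lemma \ref{expect}(3) we have $Q_k=Q'_k=0$, as $r\geq2$. Moreover $\mN_1\zeta(v\mL_1)=\mN_1=\mN_1\zeta(v\mN_1)$. Therefore, for each $\theta\in\cO$ and $n\geq1$, there is a single element $b\in\AH_{n-1}$ with
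$$E_n(\theta_n)=\varphi_0(b),\qquad\mN_1E_{n+1}(\theta_{n+1})=\mN_1\varphi_1(b).$$

We use induction on $n$. The case $n=0$ is $\tau_1(\mL_1^{r-1})=1$. By \eqref{cross}, $\AH_n$ is spanned by the elements $gT_{n-1}^{-1}g'$ and $g\theta_n$, with $g,g'\in\AH_{n-1}$. Both sides vanish on the former. For the latter,
$$\tau_{n+1}(\mN_1\varphi_1(g\theta_n))=\tau_n(\mN_1\varphi_1(gb))=\tau_{n-1}(\varphi_0(gb))=\tau_n(\varphi_0(g\theta_n)).\qedhere$$
\end{proof}

By \eqref{mono},
\begin{equation}\label{insert}
\mN_1T_1T_0^aT_1=\xi\mN_1\mL_2^a,\qquad\forall\,a\geq1.
\end{equation}
In particular $\mN_1\mL_2^r=0$. So the elements $\mL_2,T_2,\dots,T_n$ of $\HH_{n+1}$, which commute with $\mN_1$, satisfy the defining relations of $\HH_n$ modulo the annihilator of $\mN_1$. This gives a linear map of degree $r-1$,
$$\iota:\HH_n\to\HH_{n+1},\qquad\iota(\varphi_0(p))=\mN_1\varphi_1(p).$$
Here $p$ is restricted to the subalgebra of $\AH_n$ generated by the $T_i$ and the $X_i$.

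\begin{prop}\label{descent}
For all $m\geq0$ and all compositions $\mu$ of $d\geq0$, there is a surjective linear map $\rho:Z_{m+1,\mu}\to Z_{m,\mu}$ of degree zero such that
$$\rho(\ev_{m+1}(p))=\ev_m(p),\qquad\forall\,p\in\Lambda\otimes Z(H_\mu,\AH_d).$$
\end{prop}

\begin{proof}
By its definition, $\iota$ induces maps $D_{m,d}\to D_{m+1,d}$ and $\Tr_{m,\mu}\to\Tr_{m+1,\mu}$. We claim that the second map is injective.

First let $d=0$. For $\beta\in\CP_m$, let $\beta^+\in\CP_{m+1}$ be obtained by adding the pair $(1,r-1)$. This pair comes first in our ordering, so $T_{\beta^+}$ begins with $T_0^{r-1}=\mN_1$. Apply \eqref{insert} to the factors $T_1T_0^{\epsilon_i}T_1$ of $T_{\beta^+}$, from left to right. This shows that $T_{\beta^+}$ is a power of $\xi$ times $\iota(T_\beta)$. By Corollary \ref{basis}, $\iota:\Tr(\HH_m)\to\Tr(\HH_{m+1})$ is injective.

For general $d$, in the notation of \eqref{rec},
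$$\iota\bigl(\varphi_m(h)gT_{w_{m,k}}\varphi_{m+k}(p)\varphi_m(h')\bigr)=\varphi_{m+1}(h)\iota(g)T_{w_{m+1,k}}\varphi_{m+1+k}(p)\varphi_{m+1}(h').$$
So $\iota$ maps the summand of Corollary \ref{decomp} indexed by $\lambda$ to the summand with the same index, by $\iota\otimes\id$. This proves the claim.

Let $\rho$ be the transpose of $\iota$ with respect to Proposition \ref{symm}. It is surjective and has degree zero. Put $n=m+d$. For $p\in\Lambda\otimes\AH_d$, let $\tilde p\in\AH_n$ be obtained by replacing $\mm_\pi$ with $\mm_\pi^{(m)}$ and shifting the second factor by $m$ positions. Then $\ev_m(p)=\varphi_0(\tilde p)$. Also $\ev_{m+1}(p)\mN_1=\mN_1\varphi_1(\tilde p)$, since $\mN_1$ kills every monomial which involves the first position. Lemma \ref{stable} now gives
$$\tau_{n+1}(\ev_{m+1}(p)\iota(h))=\tau_n(\ev_m(p)h),\qquad\forall\,h\in\HH_n.$$
This is the required formula for $\rho$.
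\end{proof}

\subsection{Generators of the centralizers}
Let $C'_{m,d}:=Z_m\cdot\varphi_m(\AH_d)$. This is a graded subalgebra of $C_{m,d}$.

\begin{lem}\label{key}
Let $k\geq0$, and suppose that $Z_m^j=\Lambda_m^j$ for all $m$ and all $j<k$. Then $C_{m,d}$ and $C'_{m,d}$ agree in degrees at most $k$, for all $m$ and $d$.
\end{lem}

\begin{proof}
We use induction on $n=m+d$. The cases $m=0$ and $d=0$ are trivial, so let $m,d\geq1$. Put
$$B:=C_{m-1,d},\qquad A:=C'_{m,d-1},\qquad H:=\varphi_{m-1}(H_d),\qquad V:=\partial(C'_{m,d}).$$
Then $A$ and $H$ are subalgebras of $B$, and $V$ is a graded $(A,H)$-sub-bimodule of $B$.

By induction, the left term in Lemma \ref{exact} lies in $C'_{m,d}$ in degrees at most $k$. As $\partial$ lowers degrees, it suffices to show that $V^j=B^j$ for $j<k$. By induction on $j$, this will follow from
\begin{equation}\label{goal}
B^j\subseteq V+A^+B,\qquad\forall\,j<k.
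\end{equation}
Fix $j<k$, and let $\equiv$ denote congruence modulo the right ideal $A^+B$. We prove \eqref{goal} in three steps.

\medskip{\it Step 1. Modulo $A^+B$, the space $B^j$ is spanned by the elements $\theta_mh$ with $\theta\in\cO^j$ and $h\in H$.}
By induction on $n$ and the hypothesis, $B^j\subseteq\Lambda_{m-1}\cdot\varphi_{m-1}(\AH_d)$. By \eqref{branch} and induction on the size of $\pi$, each element of $\Lambda_{m-1}$ is a sum of products $g\theta_m$ with $g\in\Lambda_m$. So $B^j$ is spanned by homogeneous products $gp\theta_mh$, where $g\in\Lambda_m$ and $p$ is a monomial in the positions $m+1,\dots,n-1$. The factor $gp$ is either a scalar or an element of $A^+$.

\medskip{\it Step 2. Let $\gamma:=T_m^{-1}\cdots T_{n-2}^{-1}\in H$. Then $\gamma\theta_{n-1}\in V+A^+B$ for all $\theta\in\cO^j$.}
By \eqref{nabla},
$$\nabla(y\theta)=f[X_1,X_2]\theta_1+Y_2(\nabla\theta-z\theta_1).$$
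Write $\nabla\theta-z\theta_1=\sum\theta'_1\theta''_2$ with homogeneous factors. Since $E_n(f[\mL_{n-1},\mL_n])=1$, formula \eqref{cross} gives
$$\xi\,\partial(\mM_n\theta_n)=\xi\gamma E_n(\mM_n\theta_nT_{n-1}^{-1})=\gamma\theta_{n-1}+\sum E_n(\mM_n\theta''_n)\,\gamma\theta'_{n-1}.$$
Here $E_n(\mM_n\theta''_n)$ is central in $\HH_{n-1}$ and has degree $\deg\theta''<k$. If this degree is zero, the element vanishes by Lemma \ref{expect}(4). Otherwise it lies in $\Lambda_{n-1}^+$ by hypothesis, and $\Lambda_{n-1}^+\subseteq A^+$ by \eqref{branch}. As $\mM_n\theta_n\in C'_{m,d}$, the assertion follows.

\medskip{\it Step 3. The elements $\gamma\theta_{n-1}h$ and the elements $\theta_mh$, for $\theta\in\cO^j$ and $h\in H$, have the same span modulo $A^+B$.}
Define $\delta:\cO\to\cO$ by setting $X_2=Y_2=0$ in $\nabla\theta$. This map preserves degrees. By \eqref{nabla} it is $\cO$-linear on $\cO^+$, and
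$$\delta1=0,\qquad\delta x=zx,\qquad\delta y=x^{r-1}.$$
Checking on $1,x,y$, we find that $\delta^2=z\delta$.

Let $m\leq i\leq n-2$. Elements of $\cO^+$ placed in position $i+1$ lie in $A^+$ and commute with $T_m,\dots,T_{i-1}$. So \eqref{cross} gives
$$T_m^{-1}\cdots T_i^{-1}\theta_{i+1}h\equiv T_m^{-1}\cdots T_{i-1}^{-1}\bigl(\theta_iT_i^{-1}h+\xi^{-1}(\delta\theta)_ih\bigr).$$
Consider the operators $\Phi_i:=1\otimes T_i^{-1}+\xi^{-1}\delta\otimes1$ on $\cO^j\otimes H$, where $T_i^{-1}$ acts by left multiplication. We have shown that $\gamma\theta_{n-1}h$ is congruent to the image of $\Phi_m\cdots\Phi_{n-2}(\theta\otimes h)$ under the map $\theta\otimes h\mapsto\theta_mh$. Each $\Phi_i$ is invertible, because
$$\Phi_i\,(1\otimes T_i-\delta\otimes1)=1+\xi^{-1}(z\delta-\delta^2)\otimes1=1.$$
This proves Step 3. The three steps together give \eqref{goal}.
\end{proof}

\begin{thm}\label{graded}
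The map $\ev_m:\Lambda\otimes\AH_d\to C_{m,d}$ is surjective for all $m,d\geq0$. It is bijective in degree $k$ whenever $m>2k$.
\end{thm}

\begin{proof}
By Lemma \ref{key} and Corollary \ref{count}, it is enough to prove that $Z_m^k=\Lambda_m^k$ for all $m$ and $k$. We use induction on $k$. The case $k=0$ is in Corollary \ref{count}.

Let $k\geq1$ and $m>2k$. Lemma \ref{key}, with $d=1$, and the induction hypothesis give
$$C_{m,1}^k=Z_m^k+\ev_m\bigl((\Lambda\otimes\cO^+)^k\bigr).$$
By Corollary \ref{count}, $\dim C_{m,1}^k=\dim Z_m^k+\dim(\Lambda\otimes\cO^+)^k$. So the sum is direct, and $\ev_m$ is injective on $(\Lambda\otimes\cO^+)^k$.

Define $\Delta:\Lambda^k\to(\Lambda\otimes\cO^+)^k$ by $\Delta\mm_\pi:=\sum_\theta\mm_{\pi\setminus\theta}\otimes\theta$, with the sum as in \eqref{branch}. Different $\pi$ give disjoint non-empty sets of terms, so $\Delta$ is injective. For $g\in\Lambda^k$ we have
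$$\ev_{m+1}(g)=\ev_m(g)+\ev_m(\Delta g).$$
If this element is zero, then $\Delta g=0$ by the previous paragraph, and so $g=0$. Thus $\ev_{m+1}:\Lambda^k\to Z_{m+1}^k$ is injective. It is therefore bijective, by Corollary \ref{count}.

We now know that $Z_m^k=\Lambda_m^k$ for large $m$. Proposition \ref{descent}, with $d=0$, extends this to every $m$.
\end{proof}

\section{Centers and centralizers of cyclotomic Hecke algebras}

In this section we lift the results of Section 4 to the generic ring, and apply them to the center conjecture.

We use the following form of Nakayama's lemma. Let $V$ be a non-negatively graded $\cA$-module whose components are finitely generated over $\Z[\xi^{\pm1}]$. Suppose that $K\otimes_\cA V$ vanishes in degrees at most $k$, for every homomorphism from $\cA$ to a field $K$ which kills all the $Q_i$. Then $V$ vanishes in those degrees.

\medskip\noindent{\bf Proof of Theorem \ref{main2}:}
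By \S\ref{affine}, the elements described in Part 1) are central, and those in Part 2) commute with $\HH_{J,R}$. By Theorem \ref{main1}(2), it suffices to prove the reverse inclusions for $R=\cA$.

\medskip{\it Case 1.} $r\geq2$. By Theorem \ref{main1}, the graded $\cA$-modules $C_{m,d}$ and $Z_{m,\mu}$ are free, and they specialize to the spaces of Section 4. Theorem \ref{graded} and Nakayama's lemma show that $\ev_m:\Lambda\otimes\AH_d\to C_{m,d}$ is surjective over $\cA$. For $d=0$ this is Part 1).

As $C_{m,d}$ is free, the formation of the kernel of $\ev_m$ commutes with base change. So the same two results show that $\ev_m$ is bijective over $\cA$ in degree $k$ whenever $m>2k$.

Put $P:=\Lambda\otimes Z(H_\mu,\AH_d)$, formed over $\cA$. Since $\ev_m$ is a map of $H_\mu$-bimodules, we get $\ev_m(P^k)=Z_{m,\mu}^k$ for $m>2k$. Let $K$ be a field as above. For such $m$, the image of $P^k$ spans $(K\otimes_\cA Z_{m,\mu})^k$. By Proposition \ref{descent}, the same holds for every $m$. Nakayama's lemma gives $\ev_m(P)=Z_{m,\mu}$ for all $m$, which proves Part 2).

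\medskip{\it Case 2.} $r=1$. Let $B$ be the localization of the polynomial ring $\cA[Q_2]$ at all monic polynomials in $Q_2$. It is faithfully flat over $\cA$. Centralizers of finitely generated subalgebras commute with flat base change, so we may work over $B$.

Use primes for the objects of level two attached to $(x-Q_1)(x-Q_2)$. There is a surjection $\sigma:\HH'_n\to\HH_n$ whose kernel is generated by $T_0-Q_1$. The central element $e:=\prod_i(\mL'_i-Q_2)$ annihilates this kernel. Its image $\sigma(e)$ is invertible, by the Cayley--Hamilton theorem.

Given $c\in Z(\HH_J,\HH_n)$, choose $c'$ with $\sigma(c')=\sigma(e)^{-1}c$. Then $ec'$ commutes with $\HH'_J$ and maps to $c$. So $\sigma$ is surjective on centralizers and on centers.

Finally, $Y'_i=(X_i-Q_2)Y_i$. Hence $\AH'_d\subseteq\AH_d$, and $\sigma\varphi'_m$ is the restriction of $\varphi_m$. Also $\sigma$ sends symmetric polynomials in the pairs $(\mL'_i,\mM'_i)$ to symmetric polynomials in the pairs $(\mL_i,\mM_i)$. Both parts now follow from Case 1.\qed

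\medskip
As an application we recover \cite[Theorems B and C(1)]{HMSW}, over any commutative ring and together with a parabolic version.

\begin{cor}\label{conj}
Suppose that $\xi-1,Q_1,\dots,Q_r\in R^\times$. Then $Z(\HH_{n,R})$ is the set of symmetric polynomials in $\mL_1,\dots,\mL_n$. If $J$ has type $(m,\mu)$, then $Z(\HH_{J,R},\HH_{n,R})$ is generated by the symmetric polynomials in $\mL_1,\dots,\mL_m$ and the image under $\varphi_m$ of the centralizer of $H_{\mu,R}$ in the affine Hecke algebra of $GL_{n-m}$.
\end{cor}

\begin{proof}
Here $\mM_i=z^{-1}\mL_i^{-1}f(\mL_i)$. By Theorem \ref{main2}(1), every central element is a symmetric Laurent polynomial in the $\mL_i$. By the Cayley--Hamilton theorem, $(\mL_1\cdots\mL_n)^{-1}$ is a polynomial in $\mL_1\cdots\mL_n$. This gives the first assertion. The second follows from Theorem \ref{main2}(2), since $\AH_{n-m,R}$ is now the usual affine Hecke algebra.
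\end{proof}

\end{document}
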